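\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\fe}{\mathfrak e}
\newcommand{\sg}{\mathsf g}
\newcommand{\bp}{\mathbf p}
\newcommand{\bn}{\mathbf n}
\newcommand{\vs}{\varsigma}
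\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\textbf{\Large Resonant rotating solutions to the incompressible Euler--Poisson equation with external particle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar, self-attracting, incompressible fluid body and a particle of small mass rotate about their center of mass. Alonso-Or\'an, Kepka and Vel\'azquez constructed such configurations near the disk under a non-resonance condition and a non-degeneracy condition on the internal motion. We determine to what extent these conditions are needed. The non-degeneracy condition can be dropped. At resonance, solutions exist unless the disk belongs to a family of free waves of equal angular speed. This never happens for rigid rotation, or for constant vorticity with logarithmic interaction, and in general it happens at most for a discrete set of parameters. It does happen, however: for each interaction potential we construct a smooth increasing vorticity function for which there is no solution near the disk for any small non-zero mass.

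\medskip\noindent\textbf{Mathematical Subject Classification:} 35Q35, 35Q31, 35B32, 76B07.
\end{abstract}
\tableofcontents

\section{Introduction and previous results}

Figures of equilibrium of rotating, self-gravitating liquids have a long history, see \cite{Ch}. The perturbative existence theory was developed by Lichtenstein \cite{Li}, see also \cite{He}. For compressible fluids, rotating two-body configurations have been obtained by variational methods, for instance in \cite{JS,Chen}.

Alonso-Or\'an, Kepka and Vel\'azquez \cite{AKV} introduced a planar model of tides, in which an incompressible body with internal motion is deformed by an orbiting particle of mass $m$. The internal motion is prescribed by a non-decreasing vorticity function $G$. They proved that for small $m$ there is a unique solution near the disk. Their theorem assumes that the particle is at distance at least $2$ from the center, that the boundary of the disk moves relative to the particle, and that no Fourier mode is resonant. They point out that bifurcations may occur at resonances.

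In this paper, we ask whether solutions exist without these hypotheses. The first two are superfluous. For the third one we identify the only possible obstruction, show that it is exceptional, and show that it occurs. Thus the natural unconditional version of the theorem in \cite{AKV} is false. Nevertheless, the Euler--Poisson system is solvable in all cases if the strength of the internal motion may be adjusted slightly with $m$.

The closest work on resonant tides that we know of is due to Mao and Wang \cite{MW}. They consider a layer of constant vorticity around a rigid core, with given gravity and a given quadrupolar forcing. When a cubic coefficient does not vanish, they obtain phase selection and a cube-root law for the amplitude. This mechanism of imperfect bifurcation \cite{GS} is also the one behind Theorem~\ref{thm:main}(i) below. If $m=0$ and the fluid rotates rigidly, our problem is that of rotating vortex patches, studied in \cite{Bu} for the logarithmic kernel and in \cite{HH,CCG} for power kernels. We refer to \cite{Hm} for a recent account.

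\subsection{Setting of the problem}

Let $E\subset\R^2\simeq\mathbb C$ be the fluid body and $X\notin\overline E$ the particle. Their potentials are $U_E(x)=\int_EK(|x-y|)\,dy$ and $U_X(x)=K(|x-X|)$, where either
\begin{enumerate}[(A)]
\item $K(r)=-r^{-\nu}$ with $\nu\in(0,2)$, or
\item $K(r)=\ln r$.
\end{enumerate}
Case (A) comprises all locally integrable powers, whereas \cite{AKV} treats $\nu\le1$. A configuration that is stationary in the frame rotating with angular speed $\Omega_0>0$ solves
\begin{equation}\label{eq:EP}
\begin{cases}
(v\cdot\nabla)v+2\Omega_0Jv-\Omega_0^2x=-\nabla P,\quad \nabla\cdot v=0&\text{in }E,\\
\bn\cdot v=0,\quad P=U_E+mU_X&\text{on }\partial E,\\
\Omega_0^2X=\nabla U_E(X),\quad |E|=\pi,\quad\int_Ex\,dx+mX=0.
\end{cases}
\end{equation}
Here $J$ is the rotation by $\pi/2$, $\bn$ is the outer normal and $P$ is the non-hydrostatic pressure. After a rotation, $X=(a,0)$ with $a>0$.

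The paper is organized as follows. The results are stated in Section~\ref{sec:ref}. Section~\ref{sec:pre} studies the Fourier multipliers of the linearized problem, and Section~\ref{sec:red} reduces the problem to finite dimensions. In Section~\ref{sec:exp} we expand the energy, and in Section~\ref{sec:neutral} we construct the counterexample. Section~\ref{sec:proofs} completes the proofs.

\section{Reformulation of the problem and main results}\label{sec:ref}

\subsubsection*{Equation of the free boundary}
We use the Grad--Shafranov formulation of \cite{AKV}. Given a non-decreasing function $G$, let $v=J\nabla\psi$, where $\psi$ is the unique solution of
\begin{equation}\label{eq:GS}
\Delta\psi=G(\psi)\ \text{ in }E,\qquad\psi=0\ \text{ on }\partial E .
\end{equation}
Let $F$ be the primitive of $G$ with $F(0)=0$. The Euler equation holds precisely when
\begin{equation}\label{eq:P}
P=F(\psi)+2\Omega_0\psi-\tfrac12|\nabla\psi|^2+\tfrac12\Omega_0^2|x|^2+\lambda,\qquad\lambda\in\R .
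\end{equation}
We describe nearly circular domains $E_\eta$ by their boundary curves $z_\eta(\theta)=\sqrt{1+2\eta(\theta)}\,e^{i\theta}$. Then $|E_\eta|=\pi$ means that $\eta$ has mean zero. We write $\psi_\eta$ and $U_\eta$ for the stream function and the potential of $E_\eta$.

Fix $a_0>1$ and let $\Omega_0^2=U_0'(a_0)/a_0$. Since $U_0''(a_0)<0$ by Lemma~\ref{lem:pot}, the equation $\Omega_0^2a=\partial_{x_1}U_\eta(a,0)$ determines $X_\eta=(a(\eta),0)$ near $(a_0,0)$ as an analytic function of $\eta$. The boundary condition for $P$ becomes
\begin{equation}\label{eq:F}
\F(\eta,m):=\Pi_0\Big[\big(\tfrac12|\nabla\psi_\eta|^2+U_\eta+mU_{X_\eta}\big)\circ z_\eta-\Omega_0^2\eta\Big]=0,
\end{equation}
where $\Pi_0$ subtracts the mean. This is the system solved in \cite{AKV}, with polar graphs in place of conformal maps. By Hadamard's formula, $-\F(\cdot,0)$ is the $L^2$-gradient of
\begin{gather*}
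\cJ=\cE+\tfrac12\Omega_0^2\,\cI-\cW,\\
\cE=\min_{\psi\in H^1_0(E_\eta)}\int_{E_\eta}\big(\tfrac12|\nabla\psi|^2+F(\psi)\big),\qquad
\cI=\int_{E_\eta}|x|^2=\frac\pi2+\int_\T\eta^2,\qquad \cW=\frac12\int_{E_\eta}U_\eta .
\end{gather*}
For $\rho>0$ let $G_\rho(t)=\rho G(t/\rho)$. Replacing $G$ by $G_\rho$ multiplies the velocity by $\rho$ and $\cE$ by $\rho^2$.

\subsubsection*{Solution for $m=0$}
We have $\F(0,0)=0$. Let $\phi_0(r)$ be the stream function of the unit disk $\D$ and $b=\phi_0'(1)$. By Hopf's lemma, $b=0$ if and only if $G(0)=0$. In this case $\psi_\eta\equiv0$, so the fluid rotates rigidly with the particle.

Let $\Lambda_n=u_n'(1)/u_n(1)$, where $u_n(r)e^{in\theta}$ is a non-trivial regular solution of $\Delta u=G'(\phi_0)u$. We will see that $D_\eta\F(0,0)$ multiplies $e^{\pm in\theta}$ by
\begin{equation}\label{eq:omega}
2\omega_n=2c_n-\Omega_0^2-b^2(\Lambda_n-\Lambda_1),\qquad 2c_n=\int_0^{2\pi}K(|e^{it}-1|)(\cos nt-\cos t)\,dt .
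\end{equation}
These are the numbers $\omega_n$ of \cite{AKV}, where $\eta=\cos n\theta$ corresponds to the perturbation $z^{n+1}$ of the conformal map. The set of resonances is $\cR=\{n\ge1:\omega_n=0\}$.

\subsection{Notation}
\begin{itemize}
\item $\T=\R/2\pi\mathbb Z$, $d(t)=|e^{it}-1|$, and $|D|$ is the Fourier multiplier $|n|$. The subscript in $C_0^{j,\alpha}(\T)$ indicates mean zero.
\item $h=\nu/2$ in Case (A) and $h=0$ in Case (B).
\item $\Pi$ is the $L^2$-projection onto $N=\operatorname{span}\{\cos n\theta,\sin n\theta:n\in\cR\}$.
\item $\beta_n$ is the coefficient of $\cos n\theta$ in $K(|e^{i\theta}-a_0|)$.
\item $\cJ_{21}$ and $\cJ_{40}$ are the Taylor coefficients of $x^2y$ and $x^4$ in $\pi^{-1}\cJ(x\cos n\theta+y\cos2n\theta)$. If $\cR=\{n\}$, the \emph{cubic coefficient} is $\Gamma_n=\cJ_{40}+\cJ_{21}^2/(4\omega_{2n})$.
\end{itemize}

\subsection{Main results and strategy towards the proof}

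Throughout, $k\in\N_0$ and $\alpha\in(0,1)$, with $\alpha\ge1/2$ if $\nu>1$. We abbreviate $\|\eta\|=\|\eta\|_{C^{k+2,\alpha}}$. We call the disk \emph{neutral} if for every small $r>0$ there is an even $\eta^r$ with
\[
\F(\eta^r,0)=0,\qquad\|\Pi\eta^r\|_{L^2}=r,\qquad\|\eta^r\|\to0\ \text{ as }r\to0 .
\]
In other words, there are free waves of every small amplitude, all with the same $\Omega_0$ and $G$.

\begin{thm}\label{thm:main}
Let $a_0>1$ and let $G\in C^{k+3}(\R)$ be non-decreasing. Then $1\notin\cR$, and $\cR$ has at most two elements.
\begin{enumerate}[(i)]
\item Assume that
\begin{equation}\label{eq:ND}
\cR=\emptyset,\qquad\text{or}\qquad\cR=\{n\}\ \text{ and }\ \Gamma_n\ne0 .
\end{equation}
Then there are $\delta,\varepsilon>0$ such that for $|m|<\delta$ equation \eqref{eq:F} has exactly one solution $\eta_m$ with $\|\eta_m\|<\varepsilon$. It is even and continuous in $m$. In the first case $\|\eta_m\|=O(|m|)$, and in the second
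\[
\eta_m=\Big(\frac{\beta_nm}{4\Gamma_n}\Big)^{1/3}\cos n\theta+o(|m|^{1/3}).
\]
\item If the disk is not neutral, then \eqref{eq:F} has an even solution $\eta_m$ for every small $m$, and $\|\eta_m\|\to0$ as $m\to0$.
\item If $\cR$ has one element and the disk is neutral, then there are $\delta,\varepsilon>0$ such that \eqref{eq:F} has no solution, even or not, with $\|\eta\|<\varepsilon$ and $0<|m|<\delta$.
\end{enumerate}
\end{thm}

The next theorem shows that the hypotheses of (i) and (ii) fail only exceptionally.

\begin{thm}\label{thm:cases}
Let $G$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(i)]
\item If $\phi_0'(1)=0$, then \eqref{eq:ND} holds for every $a_0>1$.
\item If $\phi_0'(1)\ne0$, then the set of pairs $(a_0,\rho)$ for which \eqref{eq:ND} fails for $G_\rho$ is locally finite in $(1,\infty)\times(0,\infty)$.
\item In Case (B) with constant $G$, the disk is not neutral for any $a_0>1$, and \eqref{eq:ND} holds for every $a_0>\sqrt3$.
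\end{enumerate}
\end{thm}

The exceptions cannot be removed.

\begin{thm}\label{thm:counter}
In Case (B), and in Case (A) for every $\nu\in(0,2)$, there are $a_0>1$ and $G\in C^\infty(\R)$ with $G'>0$ and $\phi_0'(1)\ne0$ such that $\cR=\{2\}$ and the disk is neutral. In particular, \eqref{eq:F} has no small solution for small $m\ne0$. In Case (B), and for $\nu=1$, one can take $a_0>2$.
\end{thm}

For the original problem, in which $G$ is not part of the data, we obtain existence without any condition.

\begin{cor}\label{cor:EP}
Every small even solution of \eqref{eq:F} yields a solution of \eqref{eq:EP}. Moreover, let $a_0$ and $G$ be as in Theorem~\ref{thm:main}. For every small $m$, system \eqref{eq:EP} has a solution with angular speed $\Omega_0$, domain $E_{\eta_m}$ and vorticity function $G_{\rho_m}$, where $\|\eta_m\|+|\rho_m-1|\le C|m|^{1/3}$.
\end{cor}

\begin{rem}
Theorem 2.1 of \cite{AKV} is the case $\cR=\emptyset$, $\phi_0'(1)\neq0$, $a_0\ge2$, with $\nu\le1$ in Case (A). In the $(a_0,\rho)$-plane it excludes a family of resonance curves, of which Theorem~\ref{thm:cases}(ii) leaves only isolated points. For example, take Case (B), a fluid at rest in the inertial frame ($G\equiv-2\Omega_0$) and $a_0=2$. Then $\cR=\{2\}$, $\beta_2=-1/8$, and $\Gamma_2=-\pi/8$ by \eqref{eq:GammaB}. Hence $\eta_m\sim(m/4\pi)^{1/3}\cos2\theta$.
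\end{rem}

\begin{rem}
For one resonance, Theorem~\ref{thm:main} gives a necessary and sufficient condition for existence. For two resonances we prove only sufficiency. We also do not know whether $G$ can be real analytic in Theorem~\ref{thm:counter}.
\end{rem}

Theorem~\ref{thm:main} follows from a Lyapunov--Schmidt reduction, and Theorem~\ref{thm:cases} from expansions of $\cJ$. The idea for Theorem~\ref{thm:counter} is the following. As a free wave grows, the minimum of its stream function increases, so that each amplitude sees a different part of $G$. Neutrality then becomes a Volterra equation for $G$ near this minimum. We solve it starting from an affine $G$, chosen so that the solution stays monotone.

\section{Preliminary results}\label{sec:pre}

In Case (A) we put $\gamma_n=\int_0^{2\pi}(1-\cos nt)d(t)^{-\nu}dt$, so that $2c_n=\gamma_n-\gamma_1$, and $\iota_0=\gamma_1$. In both cases we put $\iota_n=2(c_{n+1}-c_n)$ for $n\geq1$.

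\begin{lem}\label{lem:pot}
We have $U_0'>0$ and $U_0''<0$ on $(1,\infty)$, $U_0'(r)\to0$ as $r\to\infty$, and $\beta_n<0$ for all $n\ge1$. Moreover $\iota_1>0$ and
\begin{equation}\label{eq:iota}
\iota_n=\frac{n-1+h}{n+1-h}\,\iota_{n-1}
\end{equation}
for $n\ge2$, and also for $n=1$ in Case (A). The sequence $c_n$ is strictly increasing and strictly concave, $c_n=o(n)$, and $2c_n\to U_0'(1+)\in(0,\infty]$.
\end{lem}
\begin{proof}
In Case (B) we have $U_0=\pi\ln r$ for $r>1$, $\beta_n=-1/(na_0^n)$ and $2c_n=\pi(1-1/n)$. In Case (A) let $p_j=h(h+1)\cdots(h+j-1)/j!>0$, so that $|1-z|^{-\nu}=|\sum_jp_jz^j|^2$ for $|z|<1$. This gives
\begin{equation}\label{eq:U0}
U_0(r)=-\pi\sum_{j\ge0}\frac{p_j^2}{j+1}r^{-\nu-2j},\qquad\beta_n=-2\sum_{j\ge0}p_jp_{j+n}a_0^{-\nu-2j-n}.
\end{equation}
Next, $\iota_n=\int_0^{2\pi}\sin((n+\frac12)t)\,d^{1-\nu}dt$. Integrating the derivative of $d^{2-\nu}\sin nt$ gives \eqref{eq:iota}. Hence $\iota_n$ is positive, strictly decreasing and comparable to $n^{\nu-2}$. Finally, $U_0'(r)=-\int K(|r-e^{it}|)\cos t\,dt$. For $\nu<1$ the last claim follows from the Riemann--Lebesgue lemma, and for $\nu\ge1$ both sides are infinite.
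\end{proof}

\begin{lem}\label{lem:concave}
We have $\Lambda_{n+1}>\Lambda_n\ge n$ for $n\ge1$, and $(\omega_n)_{n\ge1}$ is strictly concave. In particular $\cR$ has at most two elements, and $1\notin\cR$.
\end{lem}
\begin{proof}
Since $G'\ge0$, the function $\Lambda_n(r)=ru_n'/u_n$ is positive and bounded. It satisfies $\Lambda_n(0)=n$ and $r\Lambda_n'=n^2+r^2G'(\phi_0)-\Lambda_n^2$.

Suppose that $y$ is bounded on $(0,1]$ and $ry'+Ay\ge0$, with $A$ continuous and $A(0)>0$. Then $y\ge0$, because $y\exp(-\int_r^1A\,dt/t)$ is non-decreasing and vanishes at $0$. Applied to $y=\Lambda_n-n$, this gives $\Lambda_n\ge n$. For $P_n=\Lambda_{n+1}-\Lambda_n$ we have
\[
rP_n'+(\Lambda_{n+1}+\Lambda_n)P_n=2n+1,
\]
so the same argument gives $P_n>0$ and $1-P_n\ge0$. Finally $S_n=P_n-P_{n-1}$ satisfies
\[
rS_n'+2\Lambda_nS_n=2-P_n^2-P_{n-1}^2\ge0 .
\]
Hence $\Lambda_n$ is convex in $n$. We conclude by Lemma~\ref{lem:pot} and $2\omega_1=-\Omega_0^2$.
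\end{proof}

\section{Fr\'echet derivative and reduction to finite dimensions}\label{sec:red}

If $b=0$, the linearized operator no longer has order one, and we need spaces adapted to $c_n$. Let $\cA^j$ be the Wiener algebra with norm $\sum(1+|n|)^j|\hat u_n|$. Let $\cA_w^j$ be the algebra with the additional subadditive weight
\[
w_n=1+\int_0^{2\pi}|e^{int}-1|\,\big(1+|K(d(t))|\big)\,dt .
\]
This weight is comparable to $1$, $\ln |n|$ or $|n|^{\nu-1}$ according as $h<\frac12$, $h=\frac12$ or $h>\frac12$. Hence $w_n\asymp1+c_{|n|}$. By the Cauchy--Schwarz inequality and our restriction on $\alpha$, we have $\cA_w^{k+3}\subset C^{k+2,\alpha}\subset\cA^1_w$.

\begin{lem}\label{lem:U}
For $j\ge1$, the map $\eta\mapsto\Pi_0[U_\eta\circ z_\eta]$ is analytic near $0$ from $C^{j,\alpha}$ to $C^{j-1,\alpha}$, and from $\cA_w^j$ to $\cA^j$. Its derivative at $0$ on functions of mean zero is
\begin{equation}\label{eq:DU}
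\eta\mapsto\int_{-\pi}^{\pi}K(d(t))\big(\eta(\theta+t)-\eta(\theta)\cos t\big)\,dt,
\end{equation}
and it is compact from $C^{j,\alpha}$ to $C^{j-1,\alpha}$.
\end{lem}
\begin{proof}
Write $z=z_\eta$, $z_t=z(\cdot+t)$ and $z_t-z=e^{i\theta}(e^{it}-1)q_t$ for $|t|\le\pi$. The function $q_t$ is affine in $z$. It is close to $1$ in $C^{j-1,\alpha}$, respectively in $\cA^{j-1}$, uniformly in $t$. So $K(|z_t-z|)=K(d(t)|q_t|)$ has a power series in $q_t-1$ and its conjugate, dominated by $C(1+|K(d(t))|)$. The divergence theorem gives
\begin{align}
U_\eta\circ z&=-\frac1{2-\nu}\int|z_t-z|^{-\nu}\,(z_t-z)\times z_t'\,dt,\label{eq:Ubd}\\
\partial_\theta(U_\eta\circ z)&=-\int K(|z_t-z|)\,z'\times(z_t'-z')\,dt .\label{eq:dU}
\end{align}
In Case (B) the scalar factor in \eqref{eq:Ubd} is replaced by $\frac12\ln|z_t-z|-\frac14$. The factor $z_t-z$ in \eqref{eq:Ubd} has norm $O(|t|)$, which proves the first claim. The second follows from \eqref{eq:dU} and
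\[
\int(1+|K(d(t))|)\,\|z'_t-z'\|_{\cA^{j-1}}\,dt\le C\|z\|_{\cA_w^j}.
\]
Formulas \eqref{eq:dU} and \eqref{eq:DU} are immediate for the smooth kernels $K(\sqrt{r^2+\epsilon^2})$, and follow by dominated convergence. In \eqref{eq:DU}, the part $|t|<\delta$ has small norm from $C^{j,\alpha}$ to $C^{j-1,\alpha}$ and the remainder is bounded on $C^{j,\alpha}$. This proves compactness.
\end{proof}

\begin{pro}\label{pro:LS}
For small $(\xi,m)\in N\times\R$ there is $\eta(\xi,m)\in C_0^{k+2,\alpha}$, of class $C^2$ in $(\xi,m)$, with $\Pi\eta(\xi,m)=\xi$ and $\eta(\xi,m)=\xi+O(|\xi|^2+|m|)$, such that the following holds.
\begin{enumerate}[(i)]
\item The small solutions of \eqref{eq:F} are the functions $\eta(\xi,m)$ with $\Phi(\xi,m):=\Pi\F(\eta(\xi,m),m)=0$.
\item $\Phi$ is of class $C^3$, and $\partial_m\Phi(0,0)=\sum_{n\in\cR}\beta_n\cos n\theta$.
\item The maps $\eta$ and $\Phi$ commute with $\theta\mapsto-\theta$, and for $m=0$ with all rotations.
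\item $-\Phi(\cdot,0)$ is the $L^2$-gradient of $e(\xi)=\cJ(\eta(\xi,0))$. If $\cR=\{n\}$, then
\begin{equation}\label{eq:cubic}
\Phi(s\cos n\theta,0)=\big(-4\Gamma_ns^3+o(s^3)\big)\cos n\theta .
\end{equation}
\end{enumerate}
\end{pro}
\begin{proof}
\textit{Step 1: $b\ne0$.} Pull \eqref{eq:GS} back by $y\mapsto y\,(1+\chi(|y|)(\sqrt{1+2\eta}-1))$, where the cut-off $\chi$ is $0$ near $0$ and $1$ near $1$. The equation becomes
\[
u=\Delta^{-1}\big[\dv((I-\mathsf A_\eta)\nabla u)+\mathsf J_\eta G(u)\big],
\]
with the Dirichlet inverse $\Delta^{-1}$ and coefficients in $C^{j-1,\alpha}(\overline\D)$ that are analytic in $\eta\in C^{j,\alpha}$. The map $u\mapsto G(u)$ is of class $C^{k+4-j}$ on $C^{j-1}(\overline\D)$. We use Schauder theory \cite[Chapters 6 and 8]{GT}, $G'\ge0$ and the implicit function theorem. They show that $\F:C_0^{j,\alpha}\times\R\to C_0^{j-1,\alpha}$ is of class $C^3$ for $j=1$, and of class $C^2$ for $j=k+2$.

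The variation $\bar\psi$ of the stream function solves $\Delta\bar\psi=G'(\phi_0)\bar\psi$, with $\bar\psi=-b\eta$ on $\partial\D$. The variation of $\frac12|\nabla\psi|^2\circ z_\eta$ is $b(\partial_r\bar\psi+\phi_0''(1)\eta)$. Since $u_1=\phi_0'$, we have $\phi_0''(1)=b\Lambda_1$. Together with \eqref{eq:DU} this proves \eqref{eq:omega}. By Lemma~\ref{lem:U} and elliptic regularity, $D_\eta\F(0,0)$ is a compact perturbation of the isomorphism $-b^2|D|$. It is therefore invertible between the complements of $N$.

\textit{Step 2: $b=0$.} Now $\psi_\eta\equiv0$, and $\F$ is analytic from $\cA_w^j\times\R$ to $\cA^j$. By Lemma~\ref{lem:pot}, $\Omega_0^2<U_0'(1+)=\lim2c_n$. So $2\omega_n=2c_n-\Omega_0^2\asymp w_n$ for large $n$, and we have the same invertibility. We use $j=1$ and $j=k+3$.

\textit{Step 3.} In either case we solve $(I-\Pi)\F=0$ by the implicit function theorem, for both values of $j$. The solutions coincide by uniqueness in the larger space. This proves (i) and (ii), and uniqueness gives (iii). The first statement in (iv) follows from the chain rule. By (iii), the quadratic term of $\eta(s\cos n\theta,0)$ is $y\cos2n\theta$. Here $y$ is the critical point of $-\omega_{2n}y^2+\cJ_{21}s^2y+\cJ_{40}s^4$, whose critical value is $\Gamma_ns^4$. This gives \eqref{eq:cubic}.
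\end{proof}

The construction depends smoothly on $\rho$ and $\Omega_0$. For smooth $G$ it has any finite order of smoothness, also with respect to finitely many parameters in $G$. It works equally well if $N$ contains some non-resonant modes. Note that the disk is neutral if and only if $\Phi(\cdot,0)$ has an even zero on every small sphere of $N$.

\section{Expansion of the energy}\label{sec:exp}

In this section we prove Theorem~\ref{thm:cases}. All expansions concern smooth $\eta$ of mean zero.

\subsection{The interaction energy}

Consider Case (A) and write $\cW$ as an integral in the variables $u=(r^2-1)/2$ and $\theta$. As in \cite{FFMMM}, we use the identity $2\int^a\!\int^{a'}=\int^a\!\int^a+\int^{a'}\!\int^{a'}-\int_a^{a'}\!\int_a^{a'}$ for symmetric integrands. It gives
\[
\cW=\frac{\cW(0)}{2\pi}\int(1+2\eta)^{2-h}d\theta+\frac14\iint\int_{\eta(\theta)}^{\eta(\theta')}\!\!\int_{\eta(\theta)}^{\eta(\theta')}\frac{du\,du'}{((r-r')^2+rr'd^2)^{h}}\,d\theta\,d\theta',
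\]
with $d=d(\theta-\theta')$. By scaling, $(4-\nu)\cW(0)=2\pi U_0(1)$, and by \eqref{eq:Ubd}, $U_0(1)=-\gamma_1/(2-\nu)$. Since $|r-r'|\le Cd\|\eta\|_{C^1}$, we may expand the integrand. Let $\tilde\eta=\eta-\frac\nu4\eta^2+\frac{\nu(\nu+4)}{24}\eta^3$, and let $[f]=f(\theta)-f(\theta')$. Then
\begin{equation}\label{eq:W4}
\cW=\cW(0)-\frac{\gamma_1}2\int\Big(\eta^2-\frac\nu3\eta^3+\frac{\nu(\nu+2)}{12}\eta^4\Big)+\frac14\iint\frac{[\tilde\eta]^2}{d^\nu}-\frac\nu{48}\iint\frac{[\eta]^4}{d^{\nu+2}}+O(\eta^5).
\end{equation}
Case (B) is the derivative in $\nu$ at $\nu=0$. We use $[\eta]^4=4[\eta^3][\eta]-3[\eta^2]^2$ and $\iint[f][g]d^{-2}=2\pi\int f|D|g$. The cubic and quartic terms of $\cW$ in Case (B) are therefore
\begin{equation}\label{eq:W4B}
\frac\pi6\int(\eta^4-\eta^3)-\frac\pi{24}\int\big(4\eta^3|D|\eta-3\eta^2|D|(\eta^2)\big).
\end{equation}

\begin{lem}\label{lem:rigid}
If $\cE\equiv0$, then $\cJ_{40}+\cJ_{21}^2/(4(c_{2n}-c_n))>0$ for every $n\ge2$.
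\end{lem}
\begin{proof}
In Case (B), \eqref{eq:W4B} gives $\cJ_{21}=\pi/4$ and $\cJ_{40}=\pi(n-2)/16$, and the claim follows. In Case (A) put $\delta_n=\gamma_{2n}-\gamma_n>0$ and $S=\gamma_1+3(\gamma_n-\gamma_1)+\delta_n$. For $f=\sum f_l\cos l\theta$ we have $\iint[f]^2d^{-\nu}=2\pi\sum\gamma_lf_l^2$. The identity $(d^{-\nu})''=\nu(\nu+1)d^{-\nu-2}-\frac{\nu^2}4d^{-\nu}$ and two integrations by parts give
\[
\nu(\nu+1)\int d(nt)^4d(t)^{-\nu-2}dt=8n^2\delta_n+\nu^2\big(2\gamma_n-\tfrac12\gamma_{2n}\big).
\]
Inserting this in \eqref{eq:W4}, we find $\cJ_{21}=\nu S/8$ and
\[
\cJ_{40}=\frac{n^2\delta_n}{8(\nu+1)}-\frac\nu{32}\Big[2\gamma_1+(\nu+4)(\gamma_n-\gamma_1)+\frac{\nu(\nu-2)}{4(\nu+1)}\gamma_n+\frac{\nu(\nu+2)}{4(\nu+1)}\delta_n\Big].
\]
For $\nu<2$ the bracket is at most $2S$. So the quantity in the lemma is at least
\[
\frac{n^2\delta_n}{8(\nu+1)}+\frac{\nu^2S^2}{128\,\delta_n}-\frac{\nu S}{16}\ \ge\ \frac{\nu S}{16}\Big(\frac n{\sqrt{\nu+1}}-1\Big)>0 .\qedhere
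\]
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:cases}(i) and (ii)}
If $b=0$, then $\omega_n$ is strictly increasing. So there is at most one resonance, and $\Gamma_n>0$ by Lemma~\ref{lem:rigid}.

Let $b\ne0$. Since $\Lambda_n\ge n$ and $c_n=o(n)$, only finitely many modes can be resonant for $(a_0,\rho)$ in a compact set. For $l\ne n$, the expressions $\omega_l-\omega_n$ and $4(\omega_{2n}-\omega_n)\cJ_{40}+\cJ_{21}^2$ do not depend on $a_0$ and are polynomials in $\rho^2$. They do not vanish at $\rho=0$, by Lemmas~\ref{lem:pot} and~\ref{lem:rigid}. Hence \eqref{eq:ND} can fail only for finitely many $\rho$. For each of them, the equation $\omega_n=0$ determines $a_0$. \qed

\subsection{Constant vorticity: proof of Theorem \ref{thm:cases}(iii)}

Consider Case (B) with $G\equiv2b$, and put $\mu=b^2/\pi$. Then $\Omega_0^2=\pi/a_0^2$ and $2\omega_j=\pi(j-1)(1/j-\mu)-\Omega_0^2$. We have $\psi=b(\frac12|x|^2-\frac12-H)$, where $H$ is harmonic with boundary values $\eta$. Therefore
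\[
\cE=\frac{b^2}2\Big(\int_{E_\eta}|\nabla H|^2-\cI\Big).
\]
In logarithmic polar coordinates $E_\eta$ is the region below the graph of $\zeta=\frac12\ln(1+2\eta)$. The expansion of the Dirichlet--Neumann operator in infinite depth \cite{CS} reads
\[
\int|\nabla H|^2=\int\Big(\eta|D|\eta+\zeta\big(\eta_\theta^2-(|D|\eta)^2\big)+\zeta^2\eta_{\theta\theta}|D|\eta+\zeta|D|\eta\cdot|D|(\zeta|D|\eta)\Big)+O(\eta^5).
\]
We combine this with \eqref{eq:W4B}. For $\eta=\sum x_j\cos j\theta$, the quadratic and cubic parts of $\cJ/\pi^2$ are
\begin{equation}\label{eq:J3}
-\frac1\pi\sum_j\omega_jx_j^2+\frac12\sum_{i,j\ge1}\Big(\frac12-\mu ij\Big)x_ix_jx_{i+j}.
\end{equation}
For $\eta=x\cos n\theta+y\cos l\theta$ with $n<l$, the quartic part is
\begin{equation}\label{eq:J4}
\begin{split}
&\frac{(n-2)(1-2\mu n^2)}{16}x^4+\frac{(l-2)(1-2\mu l^2)}{16}y^4+\Big(\frac{n-2}4+\mu nl-\frac{\mu n^2(n+l)}4\Big)x^2y^2\\
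&\qquad+\mathbf 1_{l=3n}\Big(\frac{\mu n^2(n+2)}4-\frac16\Big)x^3y .
\end{split}
\end{equation}

\textit{Step 1: One resonance.} If $\cR=\{n\}$, then $\omega_{2n}=\pi(1-2\mu n^2)/(4n)$, and these formulas give
\begin{equation}\label{eq:GammaB}
\Gamma_n=\frac\pi8(n-1)(1-2\mu n^2)=\frac{n(n-1)}2\,\omega_{2n}\ne0 .
\end{equation}

\textit{Step 2: Two resonances.} If $\cR=\{n,l\}$ with $n<l$, then
\[
\mu=\frac1{nl},\qquad a_0^2=\frac{nl}{(n-1)(l-1)}\le3,\qquad-\frac{2\omega_j}\pi=\frac{(j-n)(j-l)}{nlj}.
\]
We show that $0$ is an isolated critical point of the reduced energy $e(x,y)$ on the even part of $N$.

The only possible cubic term of $e$ is $x^2y$ for $l=2n$, and its coefficient in \eqref{eq:J3} vanishes. The quartic part of $e/\pi^2$ is \eqref{eq:J4} plus the sum of $\pi L_j^2/(4\omega_j)$ over $j\notin\cR$, where $L_j(x,y)$ is the coefficient of $x_j$ in the cubic part of \eqref{eq:J3}. The modes $n+l$ and $l-n$ contribute $-\frac{n+l}8$ and $-\frac{(2n-l)(l-n)}{8l}$ to the coefficient of $x^2y^2$. If $l=3n$, the mode $2n$ contributes $-\frac n{12}x^3y$, which cancels the last term of \eqref{eq:J4}. We obtain
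\[
e=e(0)+\frac{\pi^2}8\Big[(n-1)\Big(1-\frac{2n}l\Big)x^4-4(n-1)x^2y^2-(l-1)\Big(\frac{2l}n-1\Big)y^4\Big]+O(|x|^5+|y|^5).
\]
The $y$-derivative of the bracket is $y$ times a negative definite form. If $l\ne2n$, the bracket therefore has no critical point other than $0$, and we are done.

\textit{Step 3: The case $l=2n$.} Now $e$ is even in $x$, and $\partial_ye=0$ forces $y=Yx^2$ with bounded $Y$. We have $e(x,Yx^2)=e(0)+Q(Y)x^6+O(x^8)$, where $Q$ is a quadratic polynomial with negative leading coefficient. Non-zero critical points tending to $0$ would yield a common zero of $Q$ and $Q'$. So it suffices to prove that $Q(n/2)>0$.

Put $n_1=n-1$. Let $E$ be bounded by the hypotrochoid $R(e^{it}+\epsilon e^{-in_1t})$, with $R^{-2}=1-n_1\epsilon^2$, so that $|E|=\pi$. Integration in $t$ shows that its Fourier coefficients are $x_{jn}=\frac1j\binom{jn/2}{j-1}\epsilon^j+O(\epsilon^{j+2})$. In particular
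\[
x_{2n}=\tfrac n2x_n^2+O(\epsilon^4),\qquad x_{3n}=\tfrac{n(3n-2)}8x_n^3+O(\epsilon^5).
\]
By \eqref{eq:J3} and \eqref{eq:J4}, the coefficient of $\cos3n\theta$ in $\eta(\xi,0)$ is $3n(\frac Y2+\frac16-\frac{n+2}8)x^3+O(x^4)$. For $Y=n/2$ this is the same value. So the hypotrochoid differs from $\eta(\xi,0)$ by $O(\epsilon^4)$, and $\cJ(E)=e(0)+Q(n/2)\epsilon^6+O(\epsilon^7)$.

Let $\vs=\cI/\pi-\frac12$ and $t_0=\epsilon R^{1-n_1}$. Green's formula gives
\[
\vs=R^4\epsilon^2\Big(1-\frac{nn_1}2\epsilon^2\Big),\qquad\int_Ez^n=\frac{\pi\vs}{t_0},\qquad\int_E|z|^{2n_1}=\frac{\pi R^{2n}}n\Big(1-\frac{n^2n_1^2}4\epsilon^4+O(\epsilon^6)\Big).
\]
On $\partial E$, the function $\bar z-t_0z^{n_1}$ extends holomorphically to the exterior and vanishes at infinity. By the Cauchy--Pompeiu formula, $U_E=\frac\pi2|z|^2-\frac{\pi t_0}n\Re z^n+\text{const}$ in $E$. Along the family we thus have
\[
d\cW=\frac{\pi^2}2\,d\vs-\frac{\pi^2t_0}n\,d\Big(\frac\vs{t_0}\Big)=\pi^2\Big(\frac{n_1}{2n}-\frac{n_1}4\epsilon^2\Big)d\vs .
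\]
Moreover $\int_E\nabla H\cdot\nabla\Re z^n=n\int_E\Re z^n$. The Cauchy--Schwarz inequality gives
\[
\int_E|\nabla H|^2\ge\frac{(\int_Ez^n)^2}{\int_E|z|^{2n_1}}=\frac{\pi n\vs}{1+nn_1\epsilon^2/2}+O(\epsilon^8).
\]
We insert $\epsilon^2=\vs+\frac12n_1(n-4)\vs^2+O(\vs^3)$ and $\mu=1/(2n^2)$. The terms of order $\vs$ and $\vs^2$ in $\cJ$ cancel, and
\[
Q(n/2)\ge\pi^2\Big(\frac{n_1^2}4+\frac{n_1^2(n-4)}{24}\Big)=\frac{\pi^2n_1^2(n+2)}{24}>0 .
\]
This completes the proof of Theorem~\ref{thm:cases}. \qed

\section{Construction of a neutral disk}\label{sec:neutral}

In this section $m=0$. We regard $\bp=(\rho^2,\Omega_0^2)$ as a parameter and put $\cJ=\rho^2\cE+\frac12\Omega_0^2\cI-\cW$, which is the energy for $G_\rho$. Accordingly $b^2$ is replaced by $\rho^2b^2$ in \eqref{eq:omega}. A function on $\D$ or $\T$ is called \emph{symmetric} if it is invariant under the reflections in both axes.

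We call a smooth non-decreasing $G$ \emph{admissible} at $\bp$ if $G(0)\ne0$ and $\omega_n\ne0$ for $n\ge3$. The reduction to the mode $2$ then gives a symmetric curve $\eta_s=s\cos2\theta+O(s^2)$. The function $e(s)=\cJ(\eta_s)$ is even, and we write $e(s)=\fe(s^2)$. Our goal is to make $\fe$ constant near $0$.

\subsection{An affine vorticity function}

\begin{pro}\label{pro:base}
There are $\kappa>0$ and $\bp_0$, with $0<\Omega_0^2<U_0'(1+)$, such that $G_0(t)=\kappa^2(1+t)$ has the following properties at $\bp_0$.
\begin{enumerate}[(i)]
\item $\omega_2=0$ and $\omega_3<0$. In particular $G_0$ is admissible.
\item The map $\bp\mapsto(\fe'(0),\fe''(0))$ has a non-degenerate zero at $\bp_0$, and $\fe'''(0)>0$.
\item $\psi_{\eta_s}(0)=\tau_0+\tau_1s^2+o(s^2)$ with $\tau_0<0<\tau_1$.
\end{enumerate}
In Case (B), and for $\nu=1$, we have in addition $\Omega_0^2<U_0'(2)/2$.
\end{pro}

\begin{proof}
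As $\kappa\to\infty$, the energy $\cE$ behaves like a multiple of the perimeter. We first treat this limit.

\textit{Step 1: Expansion near ellipses.} Let $A_xz=(z+x\bar z)/\sqrt{1-x^2}$ and $\vs=x^2/(1-x^2)$. We consider the domains of area $\pi$
\begin{equation}\label{eq:family}
A_xE_{\tilde\eta},\qquad\tilde\eta=\tilde u\cos4\theta+\tilde v\cos6\theta,\qquad\tilde u=u\vs,\quad\tilde v=vx^3,
\end{equation}
with real parameters $u,v$. We claim that
\begin{equation}\label{eq:W6}
\frac{\cW}{\pi\iota_1}-\frac{\cI}{2\pi}=\text{const}+\frac1{N_h}\Big[q_h(u)\vs^2+\big(r_h(u)+\ell_h(u)v+D_hv^2\big)\vs^3\Big]+O(x^7).
\end{equation}
Here we use the abbreviations
\[
N_h=\frac{8(3-h)(4-h)}{1+h},\quad B=4h(4-h),\quad C=(2-h)(3-h)(4-h),\quad Z=\frac{8(2+h)(3+h)}{5-h},
\]
and
\begin{align*}
q_h&=24u^2+Bu-C,&r_h&=C\Big(\frac23-4u^2\Big)-Bu+h(1-h)\Big(\frac C9-\frac{Bu}3-24u^2\Big),\\
D_h&=24+\frac{5Z}{6-h},&\ell_h&=h\Big(\frac43(1+h)(2+h)+(48+Z)u\Big).
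\end{align*}

Consider Case (A). The energy of $A_xE_{\tilde\eta}$ is that of $E_{\tilde\eta}$ for the kernel $-|A_xz|^{-\nu}$. On the chord from $e^{i\theta}$ to $e^{i(\theta+t)}$ this kernel equals $-d(t)^{-\nu}\sum_{j\in\mathbb Z}k_{|j|}e^{ij(2\theta+t)}$, where
\[
k_j=(1-x^2)^h\sum_{i\geq0}p_ip_{i+j}x^{2i+j}=p_jx^j\,{}_2F_1(h,1-h;j+1;-\vs)
\]
by Pfaff's transformation. Formulas \eqref{eq:Ubd} and \eqref{eq:DU} remain valid for this kernel. They give the first and second variation at the disk, and with \eqref{eq:iota} we obtain
\[
\frac\cW\pi=-\frac{k_0\iota_1}{2h(1-h)}+\frac{k_2\iota_1}{3-h}\tilde u+\frac{k_3\iota_2}{4-h}\tilde v+k_0(c_4\tilde u^2+c_6\tilde v^2)+k_1\Big(\gamma_5-\frac{\gamma_2}2\Big)\tilde u\tilde v+O(x^7).
\]
There is no term $\tilde u^3$, by rotation invariance at $x=0$. Also
\[
\frac\cI\pi=(1+2\vs)\Big(\frac12+\tilde u^2+\tilde v^2\Big)+\frac{2x}{1-x^2}\tilde u\tilde v .
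\]
By \eqref{eq:iota}, $\iota_0+\iota_1=2\iota_1/h$, and $N_h\iota_j/\iota_1$ equals $8(4-h)$, $8(2+h)$, $Z$, $Z\frac{4+h}{6-h}$ for $j=2,3,4,5$. Substituting these values gives \eqref{eq:W6}. Case (B) is the limit $h\to0$.

The same formula contains the perimeter. Indeed,
\[
\cW=\frac1{2(2-\nu)^2}\oint\!\!\oint|z-z'|^{2-\nu}\,\bn\cdot\bn',\qquad\iota_1=\frac\nu{2(4-\nu)}\int_0^{2\pi}d^{2-\nu}dt .
\]
Both expressions are analytic for $0<\Re\nu<3$, $\nu\ne2$. As $\nu\uparrow3$, their quotient tends to $\Per/3$, together with its derivatives in $(x,\tilde u,\tilde v)$. So \eqref{eq:W6} holds for $\Per/3$ in place of $\cW/\iota_1$, with $h=3/2$. Marking this case by a star, we have $N_*=12$ and
\[
q_*=24u^2+15u-\tfrac{15}8,\qquad r_*=\tfrac{21}2u^2-\tfrac{45}4u+\tfrac{35}{32},\qquad\ell_*=126u+\tfrac{35}2,\qquad D_*=64 .
\]

\textit{Step 2: The limit problem.} Let $0\le h<1$. For $\Theta>1$ put $\vartheta=12\Theta/N_h$ and
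\[
\cJ_\infty=\frac{\vartheta\iota_1}3\Per+\frac{(1-\vartheta)\iota_1}2\,\cI-\cW .
\]
On the family \eqref{eq:family}, $N_h\cJ_\infty/(\pi\iota_1)$ has no term of order $\vs$. Its coefficients of $\vs^2$ and $\vs^3$ are
\[
P_4(u)=\Theta q_*-q_h,\qquad P_6(u,v)=\Theta r_*-r_h+(\Theta\ell_*-\ell_h)v+(64\Theta-D_h)v^2 .
\]
We have $q_*-q_h=(3-2h)(5-2h)(u+L)$, where
\[
L=\tfrac14\Big(5-h+\frac9{10-4h}\Big)\in[1.375,\,1.475].
\]
The polynomial $q_*'(u)(u+L)-q_*(u)=24u^2+48Lu+15L+\frac{15}8$ is negative at $-0.4$ and positive at $-0.39$. Let $u_0$ be its root between these points. Then $3.72\le-q_*'(u_0)\le4.2$, and we put
\begin{equation}\label{eq:Theta}
\Theta_0=1+\frac{(3-2h)(5-2h)}{-q_*'(u_0)}\ \ge\ 3.1-1.4h .
\end{equation}
For $\Theta=\Theta_0$, the polynomial $P_4$ has a double root at $u_0$. The function $\Theta\mapsto\min_uP_4$ has a simple zero at $\Theta_0$, since its derivative is $q_*(u_0)<0$.

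We claim that $\min_vP_6(u_0,v)>0$ for $\Theta=\Theta_0$. At $u=u_0$ we have $r_*\ge7$ and $31\le-\ell_*\le33$. On $[0,1]$, convexity gives $C\le24-18h$ and $D_h\le32+16h$. Moreover $4(1+h)(2+h)\le Z\le24$, so that $18h\le-\ell_h\le29$. The last bracket in $r_h$ is at most $\frac83+0.14h-3.65<0$, whence
\[
r_h\le0.06(24-18h)+1.6h(4-h).
\]
By \eqref{eq:Theta},
\[
0\le\ell_h-\Theta_0\ell_*\le33\Theta_0-18h\le\tfrac23(64\Theta_0-32-16h).
\]
Therefore
\[
\min_vP_6\ge7\Theta_0-r_h-\tfrac16(33\Theta_0-18h)\ge3.21-4.42h+1.6h^2\ge0.39 .
\]

Next, $N_h/12-1=\frac{(3-2h)(7-h)}{3(1+h)}$ and $(5-2h)(1+h)<1.24(7-h)$. Hence $0<\vartheta<1$ at $\Theta_0$. The squared angular speed $(1-\vartheta)\iota_1$ is thus positive and smaller than $2c_2<U_0'(1+)$. In Case (B), $\vartheta\ge4/7$ and $\iota_1=\pi/2$, so it is smaller than $\pi/4=U_0'(2)/2$. For $\nu=1$, $\vartheta\geq0.74$ and $\iota_1=4/3$, so it is smaller than $\pi/8$, and $\pi/8<U_0'(2)/2$ by \eqref{eq:U0}. Finally, the multipliers of $\cJ_\infty$ satisfy $\omega_2=0$ and
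\[
2\omega_3=\iota_2-\tfrac53\vartheta\iota_1=\frac{\iota_1}{N_h}\big(8(4-h)-20\Theta_0\big)<0 .
\]

\textit{Step 3: Large $\kappa$.} For $G_0$ we have $2\cE=Q_\kappa-\pi\kappa^2$, where
\[
Q_\kappa=\min\Big\{\int_E(|\nabla f|^2+\kappa^2f^2):\ f=1\text{ on }\partial E\Big\}.
\]
For smooth $E$, the test function $e^{-\kappa\operatorname{dist}(\cdot,\partial E)}$ gives $Q_\kappa\le\kappa\Per+O(1)$. Conversely, extend $\bn$ to a smooth field of length at most one. The minimizer satisfies
\[
Q_\kappa\ge\kappa\int_E\bn\cdot\nabla f^2\ge\kappa\Per-O(Q_\kappa/\kappa).
\]
Hence $Q_\kappa/\kappa\to\Per$. Now take a finite-dimensional analytic family of domains through $\D$ and pull the quadratic form back to $\D$. For complex parameters in a fixed ball, its coefficients differ from those of the disk by at most $1/2$. By the Lax--Milgram lemma, $Q_\kappa$ is holomorphic in this ball and bounded by a fixed multiple of $Q_\kappa(\D)=O(\kappa)$. By Vitali's theorem, all Taylor coefficients of $Q_\kappa/\kappa$ converge to those of $\Per$.

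Choose $\rho^2=2\vartheta\iota_1/(3\kappa)$, and choose $\Omega_0^2$ such that $\omega_2=0$. Then the Taylor coefficients of $\cJ$ converge to those of $\cJ_\infty$, locally uniformly in $\Theta$. This gives (i), and $\omega_n<0$ for all $n\ge3$ by concavity.

The domains \eqref{eq:family} have
\[
\eta=s\cos2\theta+(1+u)s^2\cos4\theta+(v+v_0(u))s^3\cos6\theta+O(s^4),
\]
where $s=x+O(x^3)$ is the exact coefficient of $\cos 2\theta$ and $v_0$ is some function. By rotation invariance, $\eta_s$ has an expansion of this form for one pair $(u_1,v_1)$. Recall that $\cJ$ is stationary at $\eta_s$ in all modes other than $2$. Hence $\cJ(\eta)-e(s)$ equals $-\pi\omega_4(u-u_1)^2s^4+o(s^4)$, and for $u=u_1$ it equals $-\pi\omega_6(v-v_1)^2s^6+o(s^6)$. So $\fe''(0)/2$ is the minimum in $u$ of the coefficient of $\vs^2$ in $\cJ$. If it vanishes, $\fe'''(0)/6$ is the minimum in $v$ of the coefficient of $\vs^3$ at $u=u_1$.

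By Step 2, for large $\kappa$ the function $\Theta\mapsto\fe''(0)$ has a simple zero near $\Theta_0$, at which $\fe'''(0)>0$. Since $\fe'(0)=-\pi\omega_2$ has non-zero derivative in $\Omega_0^2$, this proves (ii). The strict bounds on $\Omega_0^2$ persist.

Finally, expand $1+\psi_{\eta_s}$ in the functions $I_j(\kappa r)\cos j\theta$, where $I_j$ is the modified Bessel function. Matching the boundary values to second order and using the maximum principle, we find
\[
1+\psi_{\eta_s}(0)=\frac1{I_0(\kappa)}\Big(1+\frac{s^2}4(2\Lambda_0\Lambda_2+2\Lambda_0-\kappa^2)\Big)+O(s^3).
\]
Since $\Lambda_j=\kappa I_j'(\kappa)/I_j(\kappa)=\kappa+O(1)$, (iii) holds for large $\kappa$.
\end{proof}

\subsection{Dependence on the vorticity function}

We now perturb $G_0$ to $G=G_0+g$. The derivative $\fe'''$ appears to involve several derivatives of $g$. The next proposition shows that it involves only $g'$, and pointwise only at the minimum of $\psi$. Let $\mathcal Y=W^{1,8}(0,1)$. For $\tau<0$ define $g_\tau\in\mathcal Y$ by $g_\tau(u)=g(\tau u)$.

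\begin{pro}\label{pro:struct}
There are real analytic functions $T,\fe_1,\fe_2,\mathsf a,\mathsf b$ of $(\sigma,\sg,\bp)$, defined near $(0,0,\bp_0)$ in $\R\times\mathcal Y\times\R^2$, with
\begin{equation}\label{eq:T}
\partial_\sigma T>0,\qquad\mathsf a>0,\qquad|T(0,\sg,\bp)-\tau_0|\le C\|\sg\|_{L^2},
\end{equation}
that have the following property. Let $G=G_0+g$ be admissible at $\bp$, and suppose that $\tau_*=T(0,g_{\tau_*},\bp)$. Then $\tau_*$ is the value at $0$ of the stream function of $\D$ for $G$. If $\sigma>0$, $\tau=T(\sigma,g_\tau,\bp)$, and $(\sigma,\tau)$ is close enough to $(0,\tau_*)$, then
\begin{equation}\label{eq:struct}
\fe'(\sigma)=\fe_1,\qquad\fe''(\sigma)=\fe_2,\qquad\fe'''(\sigma)=\mathsf b-\mathsf a\,g'(\tau),
\end{equation}
where $\fe_1,\fe_2,\mathsf a,\mathsf b$ are evaluated at $(\sigma,g_\tau,\bp)$.
\end{pro}

\begin{proof}
We take the streamlines as coordinate lines, as is usual for water waves \cite{CSt}. The radial deformation we use is of the kind employed in \cite{He}. In this proof $\alpha=1/2$, all functions are symmetric, and $\phi_0$ belongs to $G_0$. We put $\phi=\phi_0/\tau_0$. This function decreases from $1$ to $0$, and $\phi'(r)/r$ is smooth and negative on $\overline\D$. So $\sg\mapsto\sg\circ\phi\in C^\alpha(\overline\D)$ and $\sg\mapsto\sg'\circ\phi\in L^8(\D)$ are bounded on $\mathcal Y$.

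\textit{Step 1: Streamline coordinates.} For small $w\in C^{2,\alpha}(\overline\D)$ with $w(0)=0$, and $\tau$ near $\tau_0$, define
\[
\varrho=1+\frac w{|y|^2},\qquad Y(y)=\varrho^{-1/2}y,\qquad\psi\circ Y=\tau\phi .
\]
The map $Y$ is bi-Lipschitz from $\D$ onto $E_\eta$, where $2\eta=1/\varrho-1$ on $\partial\D$.

Let $\mathcal B$ be the Banach algebra of functions $f_0(\theta)+f_1(y)$ with $f_0\in C^\alpha(\T)$, $f_1\in C^\alpha(\overline\D)$ and $f_1(0)=0$. The map to the angular part $f_0$ is multiplicative. By symmetry $\nabla w(0)=0$, so Taylor's formula gives $(r\partial_r)^i\partial_\theta^j\varrho\in\mathcal B$ for $i+j\le2$. With $\mathsf l=-\frac12\ln\varrho$, the operators $|x|\partial_{|x|}$ and $\partial_\theta$ become
\[
D_1=\frac{r\partial_r}{1+r\mathsf l_r},\qquad D_2=\partial_\theta-\mathsf l_\theta D_1 .
\]
Hence $\Delta\psi\circ Y=\tau\varrho\,r^{-2}(D_1^2+D_2^2)\phi$ is an analytic function of $(w,\tau)$ with values in $\mathcal B$. Its angular part is obtained by replacing $w$ and $\phi$ by their quadratic Taylor polynomials. After this replacement $\psi$ is a quadratic polynomial, so the angular part is constant. Thus $\Delta\psi\circ Y$ is analytic with values in $C^\alpha(\overline\D)$.

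Let $\Pi_4$ be the projection onto the modes $\ge4$. Given $(s,\sg,\bp)$, we solve for $(w,\tau)$ the system
\begin{equation}\label{eq:hodo}
\begin{gathered}
\Delta\psi\circ Y=G_0(\tau\phi)+\sg\circ\phi,\qquad(I-\Pi_4)\eta=s\cos2\theta,\\
\Pi_4\Big[\big(\tfrac12\rho^2|\nabla\psi|^2+U_\eta\big)\circ z_\eta-\Omega_0^2\eta\Big]=0 .
\end{gathered}
\end{equation}
The last equation is analytic with values in $C^{1,\alpha}(\T)$. We linearize at $(w,\tau)=(0,\tau_0)$ and $(s,\sg,\bp)=(0,0,\bp_0)$. The variation of $\psi$ at fixed $x$ is $\bar\psi=\bar\tau\phi+\frac{\phi_0'}{2r}\bar w$, and $(\bar w,\bar\tau)\mapsto\bar\psi$ is an isomorphism onto the symmetric functions in $C^{2,\alpha}(\overline\D)$. The first equation linearizes to $(\Delta-\kappa^2)\bar\psi$, and $\bar\psi=-b\bar\eta$ on $\partial\D$. Subtracting a solution of the Dirichlet problem reduces the linearized system to the operator \eqref{eq:omega} on the modes $\ge4$, which is invertible.

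So $(w,\tau)$ is analytic in $(s,\sg,\bp)$. The rotation by $\pi/2$ changes the sign of $s$. Hence $\tau=T(s^2,\sg,\bp)$ with analytic $T$, and $\partial_\sigma T=\tau_1>0$ at the base point. For $s=0$ the system can be solved within radial functions, so that $\eta=0$. Then $(\Delta-\kappa^2)(\psi-\phi_0)=\sg\circ\phi\circ Y^{-1}$, which gives the estimate in \eqref{eq:T}.

If $\sg=g_\tau$, then $\psi\in W^{2,\infty}$ solves \eqref{eq:GS} for $G$, and $\psi(0)=\tau$. This proves the claim on $\tau_*$. If $(s^2,\tau)$ is close to $(0,\tau_*)$, then $\eta$ is close to $0$. By the uniqueness in the reduction, $\eta=\eta_s$.

\textit{Step 2: The tangent to the curve.} In this situation let $\dot\eta=\partial_s\eta_s$ and $\dot\psi=\partial_s\psi_{\eta_s}$. The function $\hat\psi=\dot\psi\circ Y$ belongs to $C^{1,\alpha}(\overline\D)$ and solves
\begin{equation}\label{eq:tangent}
\dv(\mathsf A\nabla\hat\psi)=\mathsf J\,(\kappa^2+\tau^{-1}\sg'\circ\phi)\,\hat\psi .
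\end{equation}
Here $\mathsf J=\det DY=(1+r\mathsf l_r)/\varrho$ and $\mathsf A=\mathsf J\,DY^{-1}DY^{-T}$ have entries in $\mathcal B$. With $\partial_R=|x|^{-1}\partial_{|x|}$, the boundary conditions are
\begin{gather*}
\dot\psi+\dot\eta\,\partial_R\psi=0,\qquad(I-\Pi_4)\dot\eta=\cos2\theta,\\
\Pi_4\Big[\rho^2\big(\nabla\psi\cdot\nabla\dot\psi+\tfrac12\dot\eta\,\partial_R|\nabla\psi|^2\big)+D_\eta(U_\eta\circ z_\eta)\dot\eta-\Omega_0^2\dot\eta\Big]=0 .
\end{gather*}

This linear problem for $(\hat\psi,\dot\eta)\in C^{1,\alpha}(\overline\D)\times C^{1,\alpha}(\T)$ makes sense for every small $(s,\sg)\in\R\times\mathcal Y$. Indeed, $\nabla\hat\psi(0)=0$ implies $\mathsf A\nabla\hat\psi\in C^\alpha$. The Dirichlet inverse $\Delta^{-1}$ maps $\dv C^\alpha$ and $L^8$ into $C^{1,\alpha}$, see \cite[Theorems 8.34 and 9.15]{GT}. The last boundary condition holds in $C^{\alpha}(\T)$. After applying $\Delta^{-1}$ to \eqref{eq:tangent}, we obtain a bounded operator that is analytic in $(s,\sg,\bp)$. It is invertible at the base point, as in Step 1, now by the case $j=1$ of Section~\ref{sec:red}.

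Hence $(\hat\psi,\dot\eta)$ is analytic in $(s,\sg,\bp)$. The value $\hat\psi(0)$ is odd in $s$, and $\hat\psi(0)/s=2\tau_1>0$ at the base point.

\textit{Step 3: Derivatives of the energy.} Parametrize $E_\eta$ by $y\mapsto y\sqrt{1+2\eta(\theta)}$. Let $\mathcal K$ be the functional $\cJ$ before minimization in $\psi$. It is a smooth function of $\eta$ and of the pulled-back Lipschitz stream function. The solutions form a curve $c(s)$ with $e=\mathcal K\circ c$. The differential $D\mathcal K(c(s))$ vanishes on the fixed subspace of variations in which $\eta$ has no mode $2$, and this subspace contains $\ddot c$ and $\dddot c$. Differentiating, we get $D^2\mathcal K(c)[\dot c,\ddot c]=0$. Therefore
\[
e^{(i)}(s)=\frac{d^i}{d\epsilon^i}\Big|_{\epsilon=0}\mathcal K(c+\epsilon\dot c),\qquad i=1,2,3 .
\]
Put $\zeta=2\dot\eta/(1+2\eta)$ and $\varphi=\dot\psi+\frac12\zeta\,x\cdot\nabla\psi$, which vanishes on $\partial E_\eta$. Then
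\begin{align*}
\mathcal K(c+\epsilon\dot c)={}&\rho^2\int_{E_\eta}\Big(\tfrac12\mathsf M_\epsilon\nabla(\psi+\epsilon\varphi)\cdot\nabla(\psi+\epsilon\varphi)+(1+\epsilon\zeta)F(\psi+\epsilon\varphi)\Big)dx\\
&+\big(\tfrac12\Omega_0^2\cI-\cW\big)(\eta+\epsilon\dot\eta),
\end{align*}
where the matrix $\mathsf M_\epsilon$ is, in the polar frame, a rational function of $\epsilon\zeta$ and $\epsilon\zeta_\theta$.

We pull this back by $Y$. The function $\hat\varphi=\varphi\circ Y=\hat\psi+\frac12\tau\zeta D_1\phi$ is analytic in $(s,\sg,\bp)$ with values in the Lipschitz functions. The functions $F(\psi)$, $G(\psi)$, $G'(\psi)$, composed with $Y$, are analytic with values in $L^8$. So all terms of $e'$, $e''$ and $e'''$ are analytic in $(s,\sg,\bp)$, except for the term $\rho^2\int g''(\psi)\varphi^3dx$ of $e'''$.

To treat this term, let $\mathsf N(r)=\frac r{\phi'(r)}\int_\T\hat\varphi^3\mathsf J\,d\theta$. Since $\mathsf N(1)=0$ and $\sg'(1)=\tau g'(\tau)$, an integration by parts gives
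\[
\int g''(\psi)\varphi^3dx=\frac1{\tau^2}\int_0^1(\sg'\circ\phi)'\,\mathsf N\,dr=-\frac{\mathsf N(0)}\tau g'(\tau)-\frac1{\tau^2}\int_0^1(\sg'\circ\phi)\,\mathsf N'\,dr .
\]
The function $r\partial_r\mathsf J\in\mathcal B$ has angular part zero. Hence $r^{1/2}\mathsf N'$ is analytic with values in $L^\infty$. As $r^{-3/2}\in L^{8/7}(\D)$, the last integral is analytic in $(s,\sg,\bp)$. Moreover
\[
\frac{\mathsf N(0)}\tau=\frac{\hat\psi(0)^3}{\tau\phi''(0)}\int_\T\mathsf J_0\,d\theta,
\]
where $\mathsf J_0>0$ is the angular part of $\mathsf J$, and $\tau\phi''(0)>0$. By Step 2, $\mathsf a:=\rho^2\mathsf N(0)/(8s^3\tau)$ is analytic, positive and even in $s$. We have shown that
\[
e'=E_1,\qquad e''=E_2,\qquad e'''=E_3-8s^3\mathsf a\,g'(\tau),
\]
with analytic functions $E_i(s,\sg,\bp)$. By the rotation symmetry, $E_1$ and $E_3$ are odd in $s$ and $E_2$ is even.

\textit{Step 4: Division by $s$.} The chain rule gives \eqref{eq:struct} with
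\[
\fe_1=\frac{E_1}{2s},\qquad\fe_2=\frac{sE_2-E_1}{4s^3},\qquad\mathsf b=\frac{s^2E_3-3sE_2+3E_1}{8s^5}.
\]
It remains to see that these even functions have no pole at $s=0$. Let $\sg$ be a polynomial whose coefficients are small, depending on its degree. Put $g(t)=\sg(t/\tau)$ with $\tau=T(s^2,\sg,\bp)$, cut off outside a neighborhood of $[\tau_0,0]$. As $s$ varies we obtain a smooth family of admissible functions $G$. For this family the reduction is uniform, and $\fe',\fe'',\fe'''$ are uniformly bounded near $0$. So the three quotients are bounded as $s\to0$, and their polar coefficients vanish at $(\sg,\bp)$. These coefficients are analytic in $\sg$, and polynomials are dense in $\mathcal Y$. Hence they vanish identically.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

By \eqref{eq:T}, we can solve $\tau=T(\sigma,\sg,\bp)$ for $\sigma=S(\tau,\sg,\bp)$. Define
\[
M(\tau,\sg,\bp)=\frac{\mathsf b}{\mathsf a}\big(S(\tau,\sg,\bp),\sg,\bp\big).
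\]
At the base point, $\mathsf b$ is the number $\fe'''(0)>0$ of Proposition~\ref{pro:base}. So $M$ is analytic with $0<M\le M_0$ near $(\tau_0,0,\bp_0)$. Fix a small closed disk $\mathcal P$ centered at $\bp_0$, such that $\bp\mapsto(\fe_1,\fe_2)(0,0,\bp)$ has non-zero degree on $\mathcal P$ and no zero on $\partial\mathcal P$. We also require $\omega_3<\min(0,\omega_2)$ on $\mathcal P$ for $G_0$, as well as the strict bounds on $\Omega_0^2$ of Proposition~\ref{pro:base}.

\textit{Step 1: The Volterra equation.} Let $\chi\in C_c^\infty(-2,2)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For small $\epsilon>0$ let $I=[\tau_0-3\epsilon,\tau_0+3\epsilon]$. Given $f\in C(I)$, extended by zero, put $g^f(t)=-\int_t^0f$. For $\tau\in I$, the function $g^f_\tau$ is supported in an interval of length $O(\epsilon)$, and
\begin{equation}\label{eq:small}
\|g^f_\tau\|_{\mathcal Y}\le C\epsilon^{1/8}\|f\|_\infty,\qquad\|g_\tau^f\|_{L^2}\le C\epsilon^{3/2}\|f\|_\infty .
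\end{equation}
Also $\tau\mapsto g^f_\tau\in\mathcal Y$ is continuous. For small $\epsilon$ and $\bp\in\mathcal P$, the right-hand side of
\begin{equation}\label{eq:Volterra}
f(\tau)=\chi\Big(\frac{\tau-\tau_0}\epsilon\Big)M(\tau,g_\tau^f,\bp)
\end{equation}
is therefore a contraction of the ball $\|f\|_\infty\le2M_0$ in $C(I)$. Its fixed point $f$ is non-negative, compactly supported in the interior of $I$, and continuous in $\bp$.

To see that $f$ is smooth we use the parameter trick of Angenent \cite{An}. For $\lambda$ near $1$, the function $f_\lambda(\tau)=f(\lambda\tau)$ solves
\[
f_\lambda(\tau)=\chi\Big(\frac{\lambda\tau-\tau_0}\epsilon\Big)M\big(\lambda\tau,\lambda g_\tau^{f_\lambda},\bp\big).
\]
The right-hand side is a contraction, and it is smooth jointly in $\lambda$ and $f_\lambda\in C(I)$. So $\lambda\mapsto f_\lambda\in C(I)$ is smooth, and hence $f\in C^\infty$.

Put $g=g^f$ and $G=G_0+g$. Then $G$ is smooth, $G'\ge\kappa^2$ and $G(0)=\kappa^2$.

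\textit{Step 2: The third derivative vanishes.} The function $\sigma(\tau)=S(\tau,g_\tau,\bp)$ is continuous and has the sign of $\tau-T(0,g_\tau,\bp)$. By \eqref{eq:T} and \eqref{eq:small}, it is negative at $\tau_0-\epsilon$ and positive at $\tau_0+\epsilon$. At any zero $\tau_*$, Step 1 of the proof of Proposition~\ref{pro:struct} produces the stream function $\phi_G$ of $\D$ for $G$, with $\phi_G(0)=\tau_*$. So the zero is unique, and hence continuous in $\bp$.

By \eqref{eq:small}, $\phi_G\to\phi_0$ in $C^2$ and $G'(\phi_G)\to\kappa^2$ in $L^8(\D)$ as $\epsilon\to0$, uniformly in $\bp$. Hence $b,\Lambda_1,\Lambda_2,\Lambda_3$ converge, and $\omega_3<\min(0,\omega_2)$ for small $\epsilon$. By Lemma~\ref{lem:concave}, $G$ is admissible. As $\tau\downarrow\tau_*$, the function $\sigma(\tau)$ takes all small positive values. For these $\tau$ we have $g'(\tau)=\mathsf b/\mathsf a$ by \eqref{eq:Volterra}. Now \eqref{eq:struct} gives
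\[
\fe'''(\sigma)=0\ \text{ for all small }\sigma>0,\qquad(\fe'(0),\fe''(0))=(\fe_1,\fe_2)(0,g_{\tau_*},\bp).
\]

\textit{Step 3: Choice of the parameters.} The last expression is continuous in $\bp\in\mathcal P$. As $\epsilon\to0$ it converges uniformly to $(\fe_1,\fe_2)(0,0,\bp)$. By stability of the degree, it vanishes at some $\bp=(\rho^2,\Omega_0^2)$ if $\epsilon$ is small.

For this $\bp$, the function $\fe$ is constant near $0$, and $\omega_2=0$. Hence $\F(\eta_s,0)=0$ for all small $s$, with the vorticity function $G_\rho$. So $\cR=\{2\}$ and the disk is neutral. By Lemma~\ref{lem:pot}, $\Omega_0$ corresponds to some $a_0>1$, and $a_0>2$ if $\Omega_0^2<U_0'(2)/2$. The non-existence statement is Theorem~\ref{thm:main}(iii), which is proved below. \qed

\section{Proof of Theorem \ref{thm:main} and consequences}\label{sec:proofs}

\subsubsection*{Proof of Theorem \ref{thm:main}}
The statements on $\cR$ are contained in Lemma~\ref{lem:concave}. If $\cR=\emptyset$, everything follows from Proposition~\ref{pro:LS}.

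\textit{Step 1: One resonance.} Let $\cR=\{n\}$ and $\xi=\xi_1\cos n\theta+\xi_2\sin n\theta$. Write $\Phi(\xi,m)=\Phi(\xi,0)+m\Psi(\xi,m)$. By symmetry, $\Phi(\xi,0)$ is parallel to $\xi$ and $|\Psi_2|\le C|\xi_2|$. Moreover $\Psi_1(0,0)=\beta_n\ne0$. At a zero of $\Phi$ with $m\ne0$ we get
\[
0=\xi_1\Psi_2-\xi_2\Psi_1=-\xi_2(\beta_n+o(1)).
\]
So $\xi_2=0$, that is, all small solutions with $m\ne0$ are even. Solutions with $m=0$ become even after a rotation.

For $\xi=s\cos n\theta$, the implicit function theorem turns $\Phi=0$ into $m=\mathfrak m(s)$, with $\mathfrak m\in C^3$ and
\[
\mathfrak m(s)=-\frac{\Phi_1(s\cos n\theta,0)}{\beta_n+o(1)} .
\]
The numerator is odd in $s$. If the disk is neutral, then $\mathfrak m\equiv0$ near $0$, which proves (iii). Otherwise $\mathfrak m$ takes both signs in every neighborhood of $0$, which proves (ii). If $\Gamma_n\ne0$, then $\mathfrak m(s)=4\Gamma_ns^3/\beta_n+o(s^3)$ by \eqref{eq:cubic}. Being of class $C^3$, the function $\mathfrak m$ is strictly monotone near $0$. This proves (i).

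\textit{Step 2: Two resonances.} Let $\cR=\{n,l\}$ and restrict $\Phi$ to the plane $\xi=x\cos n\theta+y\cos l\theta$. If the disk is not neutral, there are circles of radii $r_j\to0$ on which $\Phi(\cdot,0)$ does not vanish. We claim that its winding number on each of them is odd.

Let $q=\gcd(n,l)$. The rotation by $\pi/q$ acts by $(x,y)\mapsto((-1)^{n/q}x,(-1)^{l/q}y)$. If $n/q$ and $l/q$ are both odd, then $\Phi(\cdot,0)$ is odd and the claim is Borsuk's theorem. Otherwise we may assume that $\Phi(\cdot,0)$ commutes with $(x,y)\mapsto(-x,y)$. Then it preserves the $y$-axis, and it is odd there, by the rotation by $\pi/l$. Along the half circle $x\ge0$ its argument therefore changes by an odd multiple of $\pi$. By reflection the other half contributes the same amount, which proves the claim.

The winding number is unchanged for $|m|<\delta_j$, with some $\delta_j>0$. So $\Phi(\cdot,m)$ has a zero inside the circle of radius $r_j$. Letting $j\to\infty$ slowly as $m\to0$ proves (ii). \qed

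\subsubsection*{Proof of Corollary \ref{cor:EP}}
The first assertion is obtained as in \cite[Corollary 2.2]{AKV}. If $\eta$ is even, then $\partial_{x_2}U_\eta(X_\eta)=0$. With $P$ given by \eqref{eq:P} and a suitable $\lambda$, all equations in \eqref{eq:EP} hold except possibly the one for the center of mass. Since $\cE$ and $\cW$ are translation invariant, $\oint|\nabla\psi|^2\bn=\oint U_E\,\bn=0$. We multiply the boundary condition by $\bn$ and integrate. Since $\oint U_X\bn=-\nabla U_E(X)=-\Omega_0^2X$, we get $\Omega_0^2(\int_Ex\,dx+mX)=0$.

For the second assertion, if $b=0$ or $\cR=\emptyset$ we take $\rho_m=1$, by Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:cases}(i). Otherwise we include $\rho^2=1+t$ as a parameter in the reduction. The linearized operator is diagonal for every $t$. Hence
\[
\Phi(\xi,m,t)=-t\,\mathsf D\xi+O(|\xi|^2+|m|),
\]
where $\mathsf D$ has the eigenvalues $b^2(\Lambda_n-\Lambda_1)$, $n\in\cR$. They are positive by Lemma~\ref{lem:concave}. Take $t=C_1|m|^{1/2}$ with $C_1$ large. Then $\xi\cdot\Phi<0$ on the sphere $|\xi|=|m|^{1/2}$ in the even part of $N$. By Brouwer's theorem, $\Phi$ has a zero inside this sphere. The corresponding solution is even and satisfies $\|\eta\|+|\rho-1|=O(|m|^{1/2})$. \qed

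\begin{thebibliography}{99}
\bibitem{AKV} D.~Alonso-Or\'an, B.~Kepka and J.~J.~L.~Vel\'azquez. Rotating solutions to the incompressible Euler--Poisson equation with external particle. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}. Numbering as in arXiv:2302.01146.
\bibitem{An} S.~Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:91--107, 1990.
\bibitem{Bu} J.~Burbea. Motions of vortex patches. \emph{Lett. Math. Phys.}, 6:1--16, 1982.
\bibitem{CCG} A.~Castro, D.~C\'ordoba and J.~G\'omez-Serrano. Existence and regularity of rotating global solutions for the generalized surface quasi-geostrophic equations. \emph{Duke Math. J.}, 165:935--984, 2016.
\bibitem{Ch} S.~Chandrasekhar. \emph{Ellipsoidal Figures of Equilibrium}. Yale University Press, 1969.
\bibitem{Chen} H.~Chen. Existence for stable rotating star-planet systems. arXiv:2602.02761, 2026.
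\bibitem{CSt} A.~Constantin and W.~Strauss. Exact steady periodic water waves with vorticity. \emph{Comm. Pure Appl. Math.}, 57:481--527, 2004.
\bibitem{CS} W.~Craig and C.~Sulem. Numerical simulation of gravity waves. \emph{J. Comput. Phys.}, 108:73--83, 1993.
\bibitem{FFMMM} A.~Figalli, N.~Fusco, F.~Maggi, V.~Millot and M.~Morini. Isoperimetry and stability properties of balls with respect to nonlocal energies. \emph{Comm. Math. Phys.}, 336:441--507, 2015.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{GS} M.~Golubitsky and D.~Schaeffer. A theory for imperfect bifurcation via singularity theory. \emph{Comm. Pure Appl. Math.}, 32:21--98, 1979.
\bibitem{HH} Z.~Hassainia and T.~Hmidi. On the V-states for the generalized quasi-geostrophic equations. \emph{Comm. Math. Phys.}, 337:321--377, 2015.
\bibitem{He} U.~Heilig. On Lichtenstein's analysis of rotating Newtonian stars. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 60:457--487, 1994.
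\bibitem{Hm} T.~Hmidi. Rotating vortex patches: rigidity, bifurcation, and unified structures. arXiv:2609.07895, 2026.
\bibitem{JS} J.~Jang and J.~Seok. On uniformly rotating binary stars and galaxies. \emph{Arch. Ration. Mech. Anal.}, 244:443--499, 2022.
\bibitem{Li} L.~Lichtenstein. Untersuchungen \"uber die Gleichgewichtsfiguren rotierender Fl\"ussigkeiten, deren Teilchen einander nach dem Newtonschen Gesetze anziehen. Erste Abhandlung. \emph{Math. Z.}, 1:229--284, 1918.
\bibitem{MW} Y.~Mao and Q.~Wang. Tidally forced traveling waves in a curved annular domain: direct estimates, global continuation and imperfect bifurcation. arXiv:2611.35516, 2026.
\end{thebibliography}
\end{document}
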